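# Capacity of Biased Trapdoor and Ising Channels without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity without feedback of the trapdoor channel, with any number of colors, when the new ball leaves with probability at most $1/16$. We do the same for the binary Ising channel when its parameter lies in $[0,1/5]\cup[4/5,1]$. In both cases the capacity is the average reward of an explicit dynamic program. We also prove an exact capacity formula for an open set of finite-state channels with hidden states, and for weak intersymbol interference in any dimension. The unbiased trapdoor and Ising channels remain open.

## I. Introduction

In 1961 Blackwell [1] described a channel with two states whose capacity is still unknown. A box holds one ball. The transmitter adds a second ball, and one of the two, chosen by a fair coin, goes to the receiver. Permuter, Cuff, Van Roy and Weissman [2] showed that with feedback the capacity of this *trapdoor channel* is the logarithm of the golden ratio. They proposed studying versions with a biased coin, more colors or more balls.

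The *Ising channel* of Berger and Bonomi [3] is equally simple: each output is either the current input or the previous one. With a biased coin it also models write errors in bit-patterned recording [4].

Without feedback, only bounds have been available. The capacity of Blackwell's channel is at least $0.572$ bits [5]. Upper bounds of $0.661$ and $\log_2(3/2)$ were proved in [6] and [7], and a numerical bound of $0.5765$ was given in [8]. Exact feedback capacities are known for the Ising channel [9] and for ranges of the bias in both families [10], [11]. Chen and Sakai [12] recently found the order of the capacity for a box with many balls. To our knowledge, the capacity without feedback has not been determined for any nontrivial bias in either family. For general finite-state channels one relies on numerical bounds, such as those of [7] and [13].

This paper gives exact results without feedback. The argument has two steps. We first invert the channel matrix of a block of length $n$ and solve the optimality conditions as if inputs could have negative probability. We then prove that the solution is positive on all of the exponentially many input sequences, for every $n$. The second step is the main one.

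The first step is Muroga's formula [14]. Lutz [6] applied it to Blackwell's channel and obtained an upper bound. Inversion was also used by Permuter, Asnani and Weissman [15] for POST channels, in which the state is the previous output. The closest work to our general theorem is that of Zhang, Chen and Wang [16], who showed that feedback does not increase the capacity of approximately memoryless surjective POST channels. Our regularity condition is of the same kind as theirs, but our state may be hidden and driven by the input, and our interference may be multidimensional. Han and Marcus [17] proved analyticity of hidden Markov entropy rates, which concerns a given input law; here we treat the optimum over all inputs. We borrow two tools from statistical mechanics: Dobrushin's induction for polymer models [18], applied here to matrices, and the standard use of inclusion–exclusion with Cauchy estimates. The spin chain that appears in our solution is of the type studied by Kac and Baker [19].

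We do not settle Blackwell's original problem, in which the coin is fair. We also do not claim that the thresholds $1/16$ and $1/5$ are the best possible.

Section II sets up the models and Section III lists the results. Section IV proves the general formula. Section V introduces the dynamic program, and Section VI shows that it gives the capacities of the two channels. Section VII describes the optimal input, and Section VIII concludes.

## II. Channel Models and Preliminaries

Alphabets are finite and logarithms are natural. We write $H(r)$ for the binary entropy. A channel is a matrix $W$ with rows indexed by inputs. Distributions are row vectors with the $\ell_1$ norm, and functions are column vectors with the maximum norm. For a matrix, $\|\cdot\|$ is the largest absolute row sum.

A finite-state channel (FSC) is a kernel $p(y,s'|x,s)$. It is *indecomposable* if the law of the $n$th state, given the inputs, becomes independent of the initial state uniformly as $n\to\infty$. The capacity of an indecomposable FSC is [20, Secs. 4.6 and 5.9]

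$$C=\lim_n\frac1n\max_{P}\min_{s_0}I(X^n;Y^n|s_0)=\lim_n\frac1n\max_{P}\max_{s_0}I(X^n;Y^n|s_0).\tag{1}$$

### A. The Trapdoor and Ising Channels

In both channels the output $y_t$ equals $x_t$ with probability $r$ and $s_{t-1}$ with probability $1-r$.

- In the *trapdoor channel* there are $q\ge2$ colors, and $s_t$ is the ball that did not leave. Blackwell's channel has $q=2$ and $r=1/2$.
- In the *Ising channel* $q=2$ and $s_t=x_t$. Reversing time shows that $r$ and $1-r$ give the same capacity.

Both are indecomposable for $r<1$.

### B. Muroga's Formula

For a channel $W$ let $h(x)=-\sum_yW(x,y)\log W(x,y)$. Suppose that the rows indexed by a set $\mathcal X_0$ of inputs form an invertible square matrix. We write $W^{-1}$ for its inverse and define

$$u=W^{-1}h,\qquad Z=\sum_ye^{-u(y)},\qquad \mu=e^{-u}W^{-1},\qquad g=Wu-h.\tag{2}$$

In the definition of $u$, the vector $h$ is restricted to $\mathcal X_0$. The function $g$ is defined on all inputs and vanishes on $\mathcal X_0$.

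**Lemma 1** (Muroga [14]). *If $g\le0$, the capacity of $W$ is at most $\log Z$. If also $\mu\ge0$, it equals $\log Z$ and is achieved by the input $\mu/Z$.*

*Proof.* With $Q=e^{-u}/Z$ we have $D(W(x,\cdot)\|Q)=g(x)+\log Z$. This gives the upper bound. The rows of $W^{-1}$ sum to one, so $\mu/Z$ has total mass one. If it is nonnegative, it is an input on $\mathcal X_0$ with output $Q$, and its mutual information is $\log Z$. ∎

### C. Channels with Weak Memory

**Definition 1.** A memoryless channel $W_0$ with capacity $C_0$ is *regular* if:

1. all its entries are positive;
2. it has an optimal input $P_0$ whose support $\mathcal X_0$ indexes an invertible square submatrix;
3. $D(W_0(x,\cdot)\|P_0W_0)<C_0$ for $x\notin\mathcal X_0$.

Every binary-input binary-output channel with positive entries and positive capacity is regular. The same holds for $q$-ary symmetric channels with these two properties.

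Let $V$ be a finite set of *sites*, each with a window $N(v)\subseteq V$ containing $v$. Distinct sites are *adjacent* if their windows meet. We assume that each window has at most $\Delta$ sites and each site has at most $\Delta$ neighbors, where $\Delta\ge2$.

Put $N(A)=\bigcup_{v\in A}N(v)$, and call $A$ and $B$ *separated* if $N(A)\cap N(B)=\emptyset$. The letter $\gamma$ always denotes a nonempty connected set, and $\operatorname{comp}A$ is the set of components of $A$. At most $\Delta^{2k}$ connected sets of size $k$ contain a given site, since each is traced by a walk around a spanning tree.

**Definition 2.** A channel $W$ from $\mathcal X^V$ to $\mathcal Y^V$ is *$(\Delta,\epsilon)$-local around $W_0$* if $W=W(\mathbf 1)$, where

$$W(z)=\sum_{A\subseteq V}\Big(\prod_{v\in A}z_v\Big)\Big(\bigotimes_{\gamma\in\operatorname{comp}A}w_\gamma\Big)\otimes W_0^{\otimes(V\setminus N(A))},\qquad z\in\mathbb C^V,\tag{3}$$

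and each $w_\gamma$ is a real matrix on the coordinates $N(\gamma)$ with zero row sums and $\|w_\gamma\|\le\epsilon^{|\gamma|}$.

We write $z_A$ for the vector $z$ with its coordinates outside $A$ set to zero.

## III. Main Results

- The trapdoor channel with $q\ge2$ colors and $r\le1/16$, and the Ising channel with $r\le1/5$, have capacity
$$C=\log\Lambda-\frac{\beta}{1+\kappa}.\tag{4}$$
Here $\Lambda$ is the spectral radius of the operator
$$(Lf)(\xi)=\sum_{a=1}^qe^{\xi(a)}f(\beta e_a-\kappa\xi)\tag{5}$$
on the continuous functions on $\mathcal Z=\{\xi\in\mathbb R^q:\|\xi\|_1\le\beta/(1-\kappa)\}$, and $e_a$ is the $a$th unit vector. The parameters are
$$\text{trapdoor: }\ \kappa=\frac{r}{1-2r},\ \ \beta=(1+\kappa)H(r);\qquad \text{Ising: }\ \kappa=\frac r{1-r},\ \ \beta=(1+\kappa)^2H(r).\tag{6}$$
The right side of (4) is an upper bound on capacity whenever $0\le\kappa<1$.

- For every channel that is $(\Delta,\epsilon)$-local around a regular channel, the capacity is exactly $\log Z$ once $\epsilon$ is below a threshold. The threshold does not depend on the number of sites.

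- As a consequence, the capacity of an open set of FSCs is given by an explicit, geometrically convergent series and is analytic in the transition probabilities. The same is true for weak intersymbol interference in any dimension. In both cases accuracy $\eta$ requires a number of operations polynomial in $1/\eta$.

## IV. The Capacity Formula for a Channel with Weak Memory

**Theorem 2.** *For each regular $W_0$ and each $\Delta$ there are $\epsilon_0>0$ and $b$, with $b\epsilon_0\le1/(2\Delta^2)$, such that the following holds. Let $W$ be $(\Delta,\epsilon)$-local around $W_0$ with $\epsilon\le\epsilon_0$.*

*(a) The rows of $W$ indexed by $\mathcal X_0^V$ form an invertible matrix, and the capacity of $W$ is $\log Z$. The unique optimal input is $\mu/Z$, and its support is $\mathcal X_0^V$.*

*(b) Let $Z(\mathbf 1_B)$ be the value of $Z$ for $W(\mathbf 1_B)$, and put $c_\gamma=\sum_{B\subseteq\gamma}(-1)^{|\gamma\setminus B|}\log Z(\mathbf 1_B)$. Then*

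$$\log Z=|V|C_0+\sum_\gamma c_\gamma,\qquad |c_\gamma|\le(b\epsilon)^{|\gamma|}.$$

The proof uses two lemmas, which are proved in the appendix. Set $\delta_0=1/(3\cdot2^{\Delta+1}\Delta^2)$.

**Lemma 3.** *Let $a_\gamma$ be square matrices of a common size with $\|a_\gamma\|\le\delta_0^{|\gamma|}$. Suppose that $a_\gamma$ and $a_{\gamma'}$ commute when $\gamma$ and $\gamma'$ are separated. Put*

$$\Xi_A=\sum_{B\subseteq A}\ \prod_{\gamma\in\operatorname{comp}B}a_\gamma .$$

*Then every $\Xi_A$ is invertible, and $\|\Xi_{A\setminus v}^{-1}\Xi_A-I\|\le1/2$ for $v\in A$.*

In particular $\|\Xi_A^{-1}\|\le2^{|A|}$. If the $a_\gamma$ are scalars, adding the sites in a fixed order writes $\Xi_A$ as a product of $|A|$ factors, each within $1/2$ of one. So $\Xi_A>0$ when the $a_\gamma$ are real. In general we define $\log\Xi_A$ as the sum of the principal logarithms of these factors, and then $|\log\Xi_A|\le|A|$.

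Let $F(z)$ be a scalar function, analytic on the polydisc $|z_v|\le R$. We use the following terms.

- $F$ has *size* $b\ge1$ if $|F(z_A)-F(0)|\le b^{|A|}$ for all $A$ and $z$.
- $F$ is *additive* if $F(z_{A\cup B})=F(z_A)+F(z_B)-F(0)$ for separated $A,B$.
- $F$ is *multiplicative* if $F(0)=1$ and $F(z_{A\cup B})=F(z_A)F(z_B)$ for separated $A,B$.

Define $\partial_AF(z)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}F(z_B)$.

**Lemma 4.** *If $F$ has size $b$, then $|\partial_\gamma F(z)|\le\prod_{v\in\gamma}(2b|z_v|/R)$. If $F$ is additive, then $F=F(0)+\sum_\gamma\partial_\gamma F$. If $F$ is multiplicative, then $F=\Xi_V$ with $a_\gamma=\partial_\gamma F$.*

*Proof of Theorem 2.* We extend the quantities in (2) to complex $z$. All constants below depend only on $W_0$ and $\Delta$. Let $m$ be the smallest entry of $W_0$, and put

$$\lambda=\max\{\|W_0^{-1}\|,1/m\},\qquad \delta=\delta_0\lambda^{-\Delta},\qquad R=\delta/\epsilon.$$

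*Step 1: Factorization.* By (3),

$$W(z_A)=W_{[A]}(z)\otimes W_0^{\otimes(V\setminus N(A))},\tag{7}$$

where $W_{[A]}$ acts on the coordinates $N(A)$ and has unit row sums. On the polydisc of radius $R$ it satisfies $\|W_{[A]}\|\le(1+\delta)^{|A|}$. For separated sets, $W_{[A\cup B]}=W_{[A]}\otimes W_{[B]}$.

*Step 2: Inversion.* Restrict the rows to $\mathcal X_0^V$. The matrix $W(z)(W_0^{\otimes V})^{-1}$ has the form $\Xi_V$, where $a_\gamma$ is

$$\Big(\prod_{v\in\gamma}z_v\Big)w_\gamma\,(W_0^{-1})^{\otimes N(\gamma)}$$

extended by the identity on the other coordinates. Its norm is at most $(R\epsilon\lambda^\Delta)^{|\gamma|}=\delta_0^{|\gamma|}$. Matrices belonging to separated sets act on different coordinates, so they commute. By Lemma 3, $W(z)$ is invertible and

$$\|W_{[A]}^{-1}\|\le(2\lambda^\Delta)^{|A|}.\tag{8}$$

*Step 3: The functions $h$, $u$ and $g$.* For fixed $(x,y)$, the ratio $W(z)(x,y)/W_0^{\otimes V}(x,y)$ is a scalar $\Xi_V$ with the same bound on $a_\gamma$. Its logarithm is therefore analytic and additive, and has modulus at most $|A|$ at $z_A$. This defines $\log W(z)(x,y)$, and with it $h(z)$, $u(z)$ and $g(z)$.

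The tensor factors in Step 1 have unit row sums, and so do their inverses. Hence each of $h,u,g$ is the sum of the corresponding quantities for the factors. By (7) and (8), all three are additive and have some size $b_1$, at each fixed argument $x$ or $y$. Their increments from $0$ to $z_A$ depend only on the coordinates in $N(A)$.

At $z=0$, the optimality conditions for $W_0$ give

$$e^{-u(0)}=(e^{C_0}P_0W_0)^{\otimes V},\qquad \mu(0)=(e^{C_0}P_0)^{\otimes V},\qquad Z(0)=e^{|V|C_0}.$$

*Step 4: The functions $\mu$ and $Z$.* Shrink the radius to $R_1=R/(4\Delta^2b_1)$. Lemma 4 and the count of connected sets give

$$|u(z_A)-u(0)|\le|A|\sum_{k\ge1}\Delta^{2k}(2b_1R_1/R)^k=|A|.$$

The vector $\mu(z_A)$ factors as in (7). Its factor on $N(A)$ has norm at most $e^{|A|}e^{C_0|N(A)|}(2\lambda^\Delta)^{|A|}$. Each entry of the corresponding factor of $\mu(0)$ is at least $(\min_{x\in\mathcal X_0}P_0(x))^{|N(A)|}$.

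So for each $x\in\mathcal X_0^V$, the ratio $\mu(z)(x)/\mu(0)(x)$ is multiplicative and has some size $b_2$ on the radius $R_1$. The same holds for $Z(z)/Z(0)$.

*Step 5: Positivity.* Put $R_2=\delta_0R_1/(2b_2)$. This is a constant multiple of $1/\epsilon$, so we can choose $\epsilon_0$ to make $R_2\ge1$. By Lemma 4, on the radius $R_2$ both ratios from Step 4 have the form $\Xi_V$ with $|a_\gamma|\le\delta_0^{|\gamma|}$. At $z=\mathbf 1$ the $a_\gamma$ are real. Lemma 3 now gives $\mu(x)>0$ for every $x\in\mathcal X_0^V$.

*Step 6: Unused inputs.* Let $T=\{v:x_v\notin\mathcal X_0\}$. Regularity gives $g(0)(x)\le-\tau|T|$ for a constant $\tau>0$.

The term $\partial_\gamma g$ depends only on the inputs in $N(\gamma)$, and $g(z)$ vanishes on $\mathcal X_0^V$. Hence $\partial_\gamma g(x)=0$ unless $N(\gamma)$ meets $T$. Each site lies in at most $\Delta+1$ windows, so Lemma 4 gives

$$g(\mathbf 1)(x)\le-\tau|T|+|T|(\Delta+1)\sum_{k\ge1}(2\Delta^2b_1/R)^k\le-\tau|T|/2$$

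when $\epsilon_0$ is small enough.

Lemma 1 now shows that the capacity is $\log Z$. Any optimal input has the same output law as $\mu/Z$ and is supported where $g=0$, that is, on $\mathcal X_0^V$. Invertibility makes it unique. This proves (a).

*Step 7: The series.* By Step 5 and Lemma 3, $\log(Z(z)/Z(0))$ is analytic and additive on the radius $R_2$, and has size $2$. Lemma 4 at $z=\mathbf 1$ gives the expansion in (b) with $|c_\gamma|\le(4/R_2)^{|\gamma|}$. Put $b=4/(\epsilon R_2)$, which is a constant, and reduce $\epsilon_0$ if necessary. ∎

By (7), $c_\gamma$ can be computed on the coordinates $N(\gamma)$ alone. The bound on $c_\gamma$ used only the norms and the zero row sums of the $w_\gamma$. It therefore holds for complex $w_\gamma$ as well, and $c_\gamma$ is analytic in these matrices.

**Corollary 5** (finite-state channels). *Let $p_0(y,s'|x)$ be a kernel that does not depend on the previous state and whose output marginal $W_0$ is regular. Let $p$ be any FSC with*

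$$\epsilon=\max_{x,s}\sum_{y,s'}|p(y,s'|x,s)-p_0(y,s'|x)|<\epsilon_0,$$

*where $\epsilon_0$ is the threshold for $W_0$ and $\Delta=2$. Let $Z_n$ be the value of $Z$ for one use of $p_0$ followed by $n-1$ uses of $p$. Then*

$$C=\lim_{n\to\infty}\log\frac{Z_{n+1}}{Z_n},\qquad\Big|C-\log\frac{Z_{n+1}}{Z_n}\Big|\le2(b\epsilon)^{n+1},$$

*and $C$ is a real-analytic function of $p$. The constants do not depend on the number of states.*

*Proof.* Take $V=\{1,\dots,n\}$, $N(1)=\{1\}$ and $N(t)=\{t-1,t\}$. Put $E=p-p_0$, and give use $t\ge2$ the kernel $p_0+z_tE$. Since $p_0$ ignores the previous state, expanding the product gives (3). Here $w_\gamma=0$ if $1\in\gamma$, and for $\gamma=\{i+1,\dots,j\}$ with $i\ge1$,

$$w_\gamma=\sum_{s_i,\dots,s_j}p_0(y_i,s_i|x_i)\prod_{t=i+1}^jE(y_t,s_t|x_t,s_{t-1}).$$

This matrix has zero row sums and norm at most $\epsilon^{|\gamma|}$.

The coefficient $c_\gamma$ vanishes if $1\in\gamma$, and otherwise depends only on $k=|\gamma|$. By Theorem 2, the block capacity is

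$$\log Z_n=nC_0+\sum_{k=1}^{n-1}(n-k)c_k.$$

Changing the previous state changes the law of the next state by at most $\epsilon<1$ in total variation, so the channel is indecomposable. Condition on the output and state produced by the first use. This places $\log Z_{n+1}$ between the two maxima in (1), up to an additive error of $\log(|\mathcal Y||\mathcal S|)$. Hence

$$C=C_0+\sum_{k\ge1}c_k,\qquad \log\frac{Z_{n+1}}{Z_n}=C_0+\sum_{k=1}^nc_k.$$

The error bound follows. The series converges uniformly for complex $E$ with zero row sums and norm below $\epsilon_0$, so its sum is analytic. ∎

**Corollary 6** (interference in any dimension). *Let $N\subset\mathbb Z^d$ be finite with $0\in N$. Suppose that, given the inputs, the outputs are independent and $Y_v$ has law $p(y|x_{v+N})$. Suppose also that*

$$\max_{x_N}\sum_y|p(y|x_N)-W_0(x_0,y)|<\epsilon_0,$$

*where $W_0$ is regular and $\epsilon_0$ is its threshold for $\Delta=\max\{2,|N|^2\}$. Then the capacity per site, defined as the limit of the maximal mutual information per site on growing cubes, is*

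$$C=C_0+\sum_{\gamma\ni0}\frac{c_\gamma}{|\gamma|}.$$

*It is a real-analytic function of $p$.*

*Proof.* In a cube $V$, let each site $v$ with $v+N\subseteq V$ have the window $v+N$ and the kernel $W_0+z_v(p-W_0)$. Give every other site the window $\{v\}$ and the kernel $W_0$. This modification changes the maximal mutual information by $o(|V|)$.

Expanding the product over sites gives (3), where $w_\gamma$ is the product of $p-W_0$ over $\gamma$ and of $W_0$ over $N(\gamma)\setminus\gamma$. We set $w_\gamma=0$ if $\gamma$ contains a modified site.

In Theorem 2(b), share each $c_\gamma$ equally among its sites and divide by $|V|$. The sets of size $k$ through a given site contribute at most $2^{-k}$ in total. The limit and its analyticity follow by uniform convergence. ∎

In both corollaries, accuracy $\eta$ requires only sets of size $O(\log(1/\eta))$. For a fixed channel this takes a number of arithmetic operations, logarithms and exponentials that is polynomial in $1/\eta$.

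## V. Capacity and Dynamic Programming

The trapdoor and Ising channels are close to a noiseless delay line when $r$ is small. Theorem 2 does not cover them, because a noiseless channel has zero entries. We will instead compute $u$ exactly, and the result leads to the following dynamic program.

Fix $\beta\ge0$ and $0\le\kappa<1$. The state is $\xi\in\mathcal Z$, and the action is a distribution $P$ on the $q$ colors. The reward is

$$-\sum_aP(a)\log P(a)+\sum_aP(a)\xi(a).$$

A color $a$ is then drawn from $P$, and the state moves to $\beta e_a-\kappa\xi$, which lies in $\mathcal Z$. Maximizing over $P$ shows that the dynamic programming operator is $Tv=\log L(e^v)$, with $L$ as in (5).

**Lemma 7.** *For every positive continuous $f$ and every $\xi\in\mathcal Z$, we have $n^{-1}\log(L^nf)(\xi)\to\log\Lambda$. The optimal average reward is $\log\Lambda$, and for every continuous $v$,*

$$\min_{\mathcal Z}(Tv-v)\le\log\Lambda\le\max_{\mathcal Z}(Tv-v).$$

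*Proof.* Put $\xi_1=\xi$ and

$$\xi_{j+1}=\beta e_{y_j}-\kappa\xi_j.\tag{9}$$

Then $(L^n1)(\xi)=\sum_{y^n}\exp\sum_{j\le n}\xi_j(y_j)$. Replacing $\xi$ by $0$ changes the exponent by at most $\beta/(1-\kappa)^2$. Since $\|L^n\|=\max L^n1$, the spectral radius formula gives the limit for $f=1$. Any other $f$ lies between two positive constants.

The optimal $n$-step reward is $\log L^n1$. Repeating an optimal $n$-step policy therefore approaches the average reward $\log\Lambda$, and no policy exceeds it. The last claim follows by iterating the monotone operator $T$. ∎

With $\xi_1=0$, the exponent above is $\beta\sum_{i<j}(-\kappa)^{j-i-1}\mathbf 1\{y_i=y_j\}$. Thus $\log\Lambda$ is the free energy of a spin chain with an exponentially decaying, alternating interaction. Dropping the pairs with $j-i>m$ changes it by at most $\beta\kappa^m/(1-\kappa)$. What remains is the logarithm of the largest eigenvalue of a $q^m\times q^m$ matrix.

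## VI. Solution for the Trapdoor and Ising Channels

**Theorem 8.** *Let $\kappa$ and $\beta$ be given by (6). The right side of (4) is an upper bound on the capacity of the trapdoor channel for $r<1/3$, and of the Ising channel for $r<1/2$. It equals the capacity of the trapdoor channel for $r\le1/16$ and every $q\ge2$, and of the Ising channel for $r\le1/5$.*

### A. Inverting the Channel

Consider $n-1$ channel uses. Treat the initial state as an extra first input and the final state as an extra last output. This gives a square channel $W_n$ on words of length $n$. Its capacity exceeds $\max_P\max_{s_0}I(X^{n-1};Y^{n-1}|s_0)$ by an amount between $0$ and $2\log q$. By (1), its capacity divided by $n$ tends to $C$.

Load the input word into a register $\sigma=(\sigma_1,\dots,\sigma_n)$. Just before use $t$, position $t$ holds the state and position $t+1$ holds the new input. Afterwards they hold the output and the new state. Hence

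$$W_n=G_1G_2\cdots G_{n-1},\qquad G_t=(1-r)I+r\Pi_t.$$

For the trapdoor channel, $\Pi_t$ swaps positions $t$ and $t+1$; this is the permuting description noted in [2]. For the Ising channel, $\Pi_t$ copies position $t+1$ into position $t$. In the first case $\Pi_t^2=I$, and in the second $\Pi_t^2=\Pi_t$. With the respective values of $\kappa$, multiplication shows that in both cases

$$G_t^{-1}=(1+\kappa)I-\kappa\Pi_t.\tag{10}$$

**Lemma 9.** *Let $\xi_1=0$ and let $\xi_j$ follow (9). Put $\omega_j=1$ for $j<n$ and $\omega_n=1/(1+\kappa)$. Then the function $u=W_n^{-1}h$ is*

$$u(y)=\frac{(n-1)\beta}{1+\kappa}-\sum_{j=1}^n\omega_j\,\xi_j(y_j).\tag{11}$$

*Proof.* Let $d_{i,j}(\sigma)=\mathbf 1\{\sigma_i\ne\sigma_j\}$. The input and the first $t-1$ outputs determine the register before use $t$. The next output has entropy $H(r)$ if positions $t$ and $t+1$ differ, and entropy zero otherwise. By the chain rule,

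$$h=H(r)\sum_{t<n}G_1\cdots G_{t-1}d_{t,t+1},\qquad\text{so}\qquad u=H(r)\sum_{t<n}G_{n-1}^{-1}\cdots G_t^{-1}d_{t,t+1}.$$

The function $\Pi_td_{t,t+1}$ is $d_{t,t+1}$ for the trapdoor channel and zero for the Ising channel. In both cases (6) and (10) give

$$H(r)\,G_t^{-1}d_{t,t+1}=\frac{\beta}{1+\kappa}\,d_{t,t+1}.$$

For $t<j<n$ we have $G_j^{-1}d_{t,j}=(1+\kappa)d_{t,j}-\kappa d_{t,j+1}$, and the gates after $G_j$ leave $d_{t,j}$ unchanged. Applying the gates in turn yields

$$u=\beta\sum_{t<j\le n}(-\kappa)^{j-t-1}\omega_j\,d_{t,j}.$$

For each $t<n$ the coefficients of the $d_{t,j}$ sum to $\beta/(1+\kappa)$. Substituting $d_{t,j}=1-\mathbf 1\{y_t=y_j\}$ gives (11). ∎

By (11),

$$Z=e^{-(n-1)\beta/(1+\kappa)}(L^{n-1}f)(0),\qquad f(\xi)=\sum_ae^{\xi(a)/(1+\kappa)}.$$

Lemmas 1 and 7 now give the upper bound in Theorem 8.

For equality we must show that $\mu>0$. Dropping a positive constant, define

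$$\nu_n(\sigma)=\exp\sum_j\omega_j\xi_j(\sigma_j),\qquad \nu_t=\nu_{t+1}G_t^{-1}.$$

Then $\nu_1$ is a positive multiple of $\mu$. We prove that every $\nu_t$ is positive, by backward induction on $t$.

### B. Verification for the Trapdoor Channel

For $r\le1/16$ we have

$$\kappa\le\frac1{14},\qquad\beta\le0.251,\qquad\frac{\beta(1+\kappa)}{1-\kappa}\le0.29.\tag{12}$$

By (10), $\nu_t(\sigma)=(1+\kappa)\nu_{t+1}(\sigma)-\kappa\nu_{t+1}(\sigma')$, where $\sigma'$ is $\sigma$ with positions $t$ and $t+1$ swapped. We write

$$\nu_t(\sigma)=\exp\Big(\sum_{j\le t}\xi_j(\sigma_j)\Big)\,f_t(\xi_t,\sigma_t),$$

where $f_t$ also depends on $\sigma_{t+1},\dots,\sigma_n$. This holds at $t=n$ with $f_n(\xi,a)=e^{-\kappa\xi(a)/(1+\kappa)}$.

Put $c=\sigma_{t+1}$ and $\xi^a=\beta e_a-\kappa\xi$. Substitution shows that the form is preserved, with

$$f_t(\xi,a)=e^{-\kappa\xi(c)}f_{t+1}(\xi^a,c)\,\theta(\xi,a).\tag{13}$$

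Here $\theta=e^\beta$ if $a=c$. If $a\ne c$, then

$$\theta=1+\kappa-\rho,\qquad\rho=\kappa\,e^{(1+\kappa)(\xi(c)-\xi(a))}\,\frac{f_{t+1}(\xi^c,a)}{f_{t+1}(\xi^a,c)}.$$

**Lemma 10.** *For all $t$, all $\sigma_{t+1},\dots,\sigma_n$, all $\xi\in\mathcal Z$ and all colors $a,a'$,*

$$f_t(\xi,a)>0,\qquad f_t(\xi,a)\le1.7\,f_t(\xi,a'),\qquad\|\nabla_\xi\log f_t(\xi,a)\|_1\le0.6.$$

*Proof.* The three claims hold for $f_n$ by (12). Assume them for $f_{t+1}$.

The set $\mathcal Z$ is convex and $\|\xi^a-\xi^{a'}\|_\infty\le\beta$. So replacing $\xi^a$ by $\xi^{a'}$ changes $f_{t+1}$ by a factor of at most $e^{0.6\beta}$. Also $|\xi(c)-\xi(a)|\le\beta/(1-\kappa)$. By (12),

$$0\le\rho\le\kappa\cdot e^{0.29}\cdot1.7\cdot e^{0.1506}\le2.66\,\kappa\le0.19.$$

In both cases of (13) it follows that

$$0.881\le1-1.66\,\kappa\le\theta\le e^{0.251}.$$

Hence $f_t>0$, and

$$\frac{f_t(\xi,a)}{f_t(\xi,a')}\le\frac{e^{0.1506}\,e^{0.251}}{0.881}<1.7.$$

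For the gradient, the first two factors of (13) contribute at most $\kappa+0.6\kappa$. When $a\ne c$, we have $\nabla\log\theta=-(\rho/\theta)\nabla\log\rho$ and $\|\nabla\log\rho\|_1\le2(1+\kappa)+1.2\kappa$. Therefore

$$\|\nabla\log f_t\|_1\le\frac{1.6}{14}+\frac{0.19}{0.881}\Big(2+\frac{3.2}{14}\Big)<0.596.\qquad∎$$

Thus $\nu_1>0$, which proves Theorem 8 for the trapdoor channel. None of the estimates depends on $q$.

### C. Verification for the Ising Channel

Label the two symbols $\pm1$. Put $J=\beta/2$ and $\zeta_j=(\xi_j(+1)-\xi_j(-1))/2$, so that

$$\zeta_{j+1}=J\sigma_j-\kappa\zeta_j,\qquad|\zeta_j|\le w_*:=\frac J{1-\kappa}.$$

The sum $\xi_j(+1)+\xi_j(-1)$ does not depend on $\sigma$. After dropping another constant, we may take $\nu_n=\exp\sum_j\omega_j\sigma_j\zeta_j$. For $r\le1/5$,

$$\kappa\le\frac14,\qquad 2w_*-J=\frac{J(1+\kappa)}{1-\kappa}\le0.652<\log2.\tag{14}$$

Let $\sigma'$ now denote $\sigma$ with position $t$ flipped. By (10),

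$$\nu_t(\sigma)=\begin{cases}(1+\kappa)\,\nu_{t+1}(\sigma),&\sigma_t\ne\sigma_{t+1},\\ \nu_{t+1}(\sigma)-\kappa\,\nu_{t+1}(\sigma'),&\sigma_t=\sigma_{t+1}.\end{cases}\tag{15}$$

Hence $\nu_t(\sigma)=\exp\big(\sum_{j<t}\sigma_j\zeta_j\big)f_t(\sigma_t\zeta_t)$, where $f_t$ also depends on $\sigma_t,\dots,\sigma_n$. Here $f_n(w)=e^{w/(1+\kappa)}$ and

$$f_t(w)=\begin{cases}(1+\kappa)\,e^wf_{t+1}(-J+\kappa w),&\sigma_t\ne\sigma_{t+1},\\ e^wf_{t+1}(J-\kappa w)-\kappa e^{-w}f_{t+1}(-J-\kappa w),&\sigma_t=\sigma_{t+1}.\end{cases}$$

**Lemma 11.** *Each $f_t$ is positive on $[-w_*,w_*]$. Its logarithmic derivative $\phi_t=f_t'/f_t$ satisfies $1/2\le\phi_t\le4$ on this interval, and $\phi_t\le2$ on $[0,w_*]$.*

*Proof.* The claims hold for $f_n$. Assume them for $f_{t+1}$.

If $\sigma_t\ne\sigma_{t+1}$, then $f_t>0$ and $\phi_t(w)=1+\kappa\phi_{t+1}(-J+\kappa w)\in[1,2]$.

If $\sigma_t=\sigma_{t+1}$, write $f_t(w)=e^wf_{t+1}(J-\kappa w)(1-\rho)$. Since $\phi_{t+1}\ge1/2$,

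$$0\le\rho=\kappa e^{-2w}\,\frac{f_{t+1}(-J-\kappa w)}{f_{t+1}(J-\kappa w)}\le\kappa e^{-2w-J}.$$

By (14), $\rho\le1/2$ on the whole interval, and $\rho\le1/4$ for $w\ge0$. In particular $f_t>0$. Differentiating gives

$$\phi_t=\frac{A+\rho B}{1-\rho},\qquad A=1-\kappa\phi_{t+1}(J-\kappa w),\qquad B=1+\kappa\phi_{t+1}(-J-\kappa w).$$

We have $J-\kappa w\ge J-\kappa w_*\ge0$, so $A\in[1/2,1]$. Also $B\in[1,2]$. Thus

$$\frac12\le\phi_t\le\frac{1+2\rho}{1-\rho}.$$

The right side is at most $4$ everywhere and at most $2$ for $w\ge0$. ∎

Thus $\nu_1>0$, and the proof of Theorem 8 is complete. ∎

## VII. The Capacity-Achieving Input

In the ranges of Theorem 8, the proof identifies the optimal input to $W_n$ for every $n$. It is unique, it has full support, and it equals

$$Z^{-1}e^{-u}\,G_{n-1}^{-1}\cdots G_1^{-1},$$

with $u$ given by (11). The optimal output is the Gibbs distribution $e^{-u}/Z$ of the spin chain.

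For the Ising channel, (15) gives a direct formula. Let $\mathcal E(x)=\{t<n:x_t=x_{t+1}\}$, and let $x^F$ be $x$ with the positions in $F$ flipped. Then the optimal probability of $x$ is

$$\frac{(1+\kappa)^{\,n-1-|\mathcal E(x)|}}{Z}\sum_{F\subseteq\mathcal E(x)}(-\kappa)^{|F|}\,e^{-u(x^F)}.$$

Table I gives approximate values of (4). They are illustrations and are not used in any proof.

**Table I. Capacity without feedback for $q=2$.**

| Channel | $r$ | Bits per use |
|---|---|---|
| Trapdoor | $0.05$ | $0.8646$ |
| Trapdoor | $1/16$ | $0.8425$ |
| Ising | $0.05$ or $0.95$ | $0.8579$ |
| Ising | $0.1$ or $0.9$ | $0.7674$ |
| Ising | $0.2$ or $0.8$ | $0.6449$ |

## VIII. Conclusion and Further Work

We have shown that Muroga's formula remains exact at every block length for channels with sufficiently weak memory around a regular channel. This determines the capacity of an open set of finite-state channels and of multidimensional interference channels. For the trapdoor and Ising channels the inversion can be done by hand, and the capacity without feedback is the value of one dynamic program over explicit ranges of the bias.

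Several questions remain.

- *The fair coin.* At $r=1/2$ the trapdoor gate is singular and the Ising interaction no longer decays. A solution will probably have to identify which input sequences are unused.
- *Sharp thresholds.* Find the largest biases for which (4) is the capacity.
- *Larger output alphabets.* Theorem 2 requires as many active inputs as outputs. It is open whether capacity is analytic for weak interference with binary inputs and soft outputs.

## Appendix

*Proof of Lemma 3.* We use induction on $|A|$, starting from $\Xi_\emptyset=I$. Let $\gamma^+$ consist of $\gamma$ and its neighbors. Sorting the terms of $\Xi_A$ by the component that contains $v$ gives

$$\Xi_A=\Xi_{A\setminus v}+\sum_{\gamma:\ v\in\gamma\subseteq A}\Xi_{A\setminus\gamma^+}\,a_\gamma .$$

Removing one site at a time writes $\Xi_{A\setminus v}^{-1}\Xi_{A\setminus\gamma^+}$ as a product of at most $(\Delta+1)|\gamma|$ factors of the form $\Xi_B^{-1}\Xi_{B\setminus v'}$, with $|B|<|A|$. By the induction hypothesis, each factor is the inverse of a matrix within $1/2$ of $I$, so it has norm at most $2$. Therefore

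$$\|\Xi_{A\setminus v}^{-1}\Xi_A-I\|\le\sum_{k\ge1}\big(\Delta^2\,2^{\Delta+1}\delta_0\big)^k=\sum_{k\ge1}3^{-k}=\frac12 .$$

In particular $\Xi_A$ is invertible. ∎

*Proof of Lemma 4.* Replacing $F$ by $F-F(0)$ does not change $\partial_\gamma F$. Hence

$$|\partial_\gamma F|\le(1+b)^{|\gamma|}\le(2b)^{|\gamma|}$$

on the polydisc. The function $\partial_\gamma F$ vanishes whenever $z_v=0$ for some $v\in\gamma$. The Schwarz lemma, applied in each of these variables, gives the stated bound.

By inclusion–exclusion, $F=\sum_{A\subseteq V}\partial_AF$. Suppose that $A$ is the union of two nonempty separated sets $A_1$ and $A_2$. If $F$ is additive, then $\partial_AF=0$. If $F$ is multiplicative, then $\partial_AF=\partial_{A_1}F\cdot\partial_{A_2}F$. The two expansions follow. ∎

## References

[1] D. Blackwell, "Information theory," in *Modern Mathematics for the Engineer: Second Series*, McGraw-Hill, 1961.

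[2] H. Permuter, P. Cuff, B. Van Roy and T. Weissman, "Capacity of the trapdoor channel with feedback," *IEEE Trans. Inf. Theory*, 2008; arXiv:cs/0610047.

[3] T. Berger and F. Bonomi, "Capacity and zero-error capacity of Ising channels," *IEEE Trans. Inf. Theory*, 1990.

[4] A. R. Iyengar, P. H. Siegel and J. K. Wolf, "Write channel model for bit-patterned media recording," *IEEE Trans. Magn.*, 2011.

[5] K. Kobayashi, H. Morita and M. Hoshi, "Some considerations on the trapdoor channel," 2003. The bound is quoted here from [7] and [8].

[6] T. Lutz, "Various views on the trapdoor channel and an upper bound on its capacity," arXiv:1401.4575.

[7] B. Huleihel, O. Sabag, H. H. Permuter, N. Kashyap and S. Shamai, "Computable upper bounds on the capacity of finite-state channels," *IEEE Trans. Inf. Theory*, 2021.

[8] B. Huleihel, O. Sabag, H. H. Permuter and V. Kostina, "Capacity of finite-state channels with delayed feedback," *IEEE Trans. Inf. Theory*, 2024.

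[9] O. Elishco and H. Permuter, "Capacity and coding for the Ising channel with feedback," *IEEE Trans. Inf. Theory*, 2014.

[10] A. Sharov and R. M. Roth, "On the capacity of generalized Ising channels," *IEEE Trans. Inf. Theory*, 2017.

[11] O. Sabag, B. Huleihel and H. Permuter, "Graph-based encoders and their performance for finite-state channels with feedback," arXiv:1907.08063.

[12] J. Chen and Y. Sakai, "The asymptotic capacity of the grabbag channel with and without feedback," arXiv:2611.24700.

[13] P. O. Vontobel, A. Kavčić, D. M. Arnold and H.-A. Loeliger, "A generalization of the Blahut–Arimoto algorithm to finite-state channels," *IEEE Trans. Inf. Theory*, 2008.

[14] S. Muroga, "On the capacity of a discrete channel. I," *J. Phys. Soc. Japan*, 1953.

[15] H. H. Permuter, H. Asnani and T. Weissman, "Capacity of a POST channel with and without feedback," *IEEE Trans. Inf. Theory*, 2014.

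[16] X. Zhang, J. Chen and G. Wang, "Feedback does not increase the capacity of approximately memoryless surjective POST channels," arXiv:2603.08886.

[17] G. Han and B. Marcus, "Analyticity of entropy rate of hidden Markov chains," *IEEE Trans. Inf. Theory*, 2006.

[18] R. L. Dobrushin, "Estimates of semi-invariants for the Ising model at low temperatures," *Amer. Math. Soc. Transl. Ser. 2*, vol. 177, 1996.

[19] M. Kac, "On the partition function of a one-dimensional gas," *Phys. Fluids*, 1959; G. A. Baker, Jr., "One-dimensional order-disorder model which approaches a second-order phase transition," *Phys. Rev.*, 1961.

[20] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
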